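\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{{\mathbb{R}^N_+}}
\newcommand{\de}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Supercritical Neumann problems\\ for every small diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about positive solutions of
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
-\eps^2\Delta u+u=u^p & \text{in }\Omega,\\[2pt]
\de_\nu u=0 & \text{on }\de\Omega,
\end{array}
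\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$, $N\ge3$, when $p$ is larger than the Sobolev exponent $p_*=(N+2)/(N-2)$.

For $1<p<p_*$, Lin, Ni and Takagi \cite{LNT} proved that \eqref{P} has a nonconstant solution for all small $\eps$ and none for large $\eps$. Lin and Ni \cite{LN} conjectured that both facts hold for every $p>1$; see also \cite{AY}. We are concerned with the first half of their conjecture. For $p=p_*$ it was proved by Adimurthi and Mancini \cite{AM} and by Wang \cite{W}.

For $p>p_*$ there is no ground state in $\R^N$ from which to build a spike, and much less is known. In a ball one can use radial solutions \cite{LN,BGT,Mi}. In general domains, del Pino, Musso and Pistoia \cite{dPMP} and Rey and Wei \cite{RW} found solutions that blow up as $p\downarrow p_*$ with $\eps$ fixed, so that the admissible exponents depend on $\eps$. For fixed $p$, Malchiodi and Montenegro \cite{MM1,MM2} constructed solutions concentrating on the whole boundary; see \cite{MaM} for submanifolds of the boundary. Their linearized operator is resonant infinitely often as $\eps\to0$, and infinitely many intervals of values of $\eps$ have to be discarded.

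Is there a fixed supercritical exponent for which \eqref{P} has a nonconstant solution in every domain and for every small $\eps$?

We show that there is a whole interval of such exponents in dimensions up to six. Throughout the paper we assume
\begin{description}
\item[(H)] $3\le N\le 6$ and $p=p_*+\delta$ with $\delta>0$.
\end{description}

\begin{theorem}\label{th1}
Suppose {\bf (H)}. There are $\delta_0,c,C>0$, depending only on $N$, and for each smooth bounded domain $\Omega$ a number $\eps_\Omega>0$, with the following property. If $0<\delta<\delta_0$, then for every $0<\eps\le\eps_\Omega\delta$ problem \eqref{P} has at least
\[
c\,|\de\Omega|\,\delta^{-1}\eps^{1-N}
\]
nonconstant positive classical solutions. Each of them satisfies $u\le C/\delta$ in $\Omega$, $u\ge1/2$ on $\de\Omega$, and
\[
u(x)\le Ce^{-c\dist(x,\de\Omega)/\eps}\qquad\text{if }\dist(x,\de\Omega)\ge\eps .
\]
\end{theorem}

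Thus the solutions concentrate on the whole boundary, and no gap condition, symmetry or nondegeneracy is required. They are not the solutions of \cite{MM1,MM2}. They consist of the stable tail of the one-dimensional soliton, together with a large number of small bubbles on $\de\Omega$ which supply the flux that this tail needs.

To describe them, let
\[
U(z)=\left(\frac{\sqrt{N(N-2)}}{1+|z|^2}\right)^{\frac{N-2}{2}},\qquad
U_\lambda(x)=\lambda^{-\frac{N-2}{2}}U(x/\lambda),
\]
so that $-\Delta U=U^{p_*}$, and put $A_0=\int_\RP U^{p_*+1}$, $A_1=\int_\RP U^{p_*}$. For $0<b<1$ let $w_b$ be the positive decreasing solution of
\[
w''=w-w^{p_*}\ \text{ in }(0,\infty),\qquad w(0)=b,\qquad w(\infty)=0.
\]
Its flux is $\mu_b=-w_b'(0)=\big(b^2-\frac{2}{p_*+1}b^{p_*+1}\big)^{1/2}$. The size of the bubbles is selected by the auxiliary function
\begin{equation}\label{Gamma}
\Gamma_b(s)=\frac{A_0}{p_*+1}\log s-A_1(b-b_*)s,\qquad
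b_*=\begin{cases}0&\text{if }N\le5,\\ 1/2&\text{if }N=6.\end{cases}
\end{equation}
For $b_*<b<1$ we denote by $s_b$ its maximum point and by $\Sigma(b)$ the corresponding density of bubbles:
\[
s_b=\frac{A_0}{(p_*+1)A_1(b-b_*)},\qquad \Sigma(b)=\frac{\mu_b}{A_1s_b}.
\]
The function $\Sigma$ is continuous and strictly increasing.

It is convenient to work in $D=\Omega/\eps$, where \eqref{P} reads
\begin{equation}\label{PD}
-\Delta u+u=u^p\ \text{ in }D,\qquad \de_\nu u=0\ \text{ on }\de D.
\end{equation}
We call a smooth bounded domain $D$ \emph{$\delta$-flat} if each point of $\de D$ is the origin of Cartesian coordinates in which $D\cap\{|x|<1/\delta\}$ is given by $x_N>\Psi(x')$, with $\Psi(0)=0$, $\nabla\Psi(0)=0$ and $|D^2\Psi|+|D^3\Psi|\le\delta$. For a suitable $\eps_\Omega$, the domain $\Omega/\eps$ is $\delta$-flat whenever $\delta\le1$ and $\eps\le\eps_\Omega\delta$. We also fix a smooth $\chi\colon[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

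\begin{theorem}\label{th2}
Let $3\le N\le6$ and $b_*<b<1$. Let $\delta_n\to0^+$, let $D_n$ be $\delta_n$-flat, and let $k_n$ be integers with $k_n\delta_n/|\de D_n|\to\Sigma(b)$. Put $d_n=\delta_n^{1/(N-1)}$ and $\lambda_n=(s_b\delta_n)^{2/(N-2)}$. For $n$ large, problem \eqref{PD} in $D_n$ with $p=p_*+\delta_n$ has a positive classical solution $u_n$ such that
\[
\sup_{D_n}\frac{\big|u_n-w_b(\dist(\cdot,\de D_n))-S_n\big|}{1+S_n}\to0,
\]
where
\[
S_n(x)=\sum_{j=1}^{k_n}\chi\Big(\frac{|x-x_j|}{d_n}\Big)U_{\lambda_n}(x-x_j).
\]
The points $x_j=x_{j,n}\in\de D_n$ have mutual distances at least $\sigma d_n$, with $\sigma=\sigma(N,b)>0$.
\end{theorem}

There is no upper bound on the size of $D_n$ in terms of $\delta_n$. This is what allows us to keep $p$ fixed in Theorem \ref{th1}.

\begin{example}
Let $N=6$, so that $p=2+\delta$. Then $U(0)=24$, $A_0=576\pi^3/5$, $A_1=48\pi^3$, and
\[
s_b=\frac{8}{5(2b-1)},\qquad \Sigma(b)=\frac{5b(2b-1)}{384\pi^3}\sqrt{1-\frac{2b}{3}}.
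\]
For $b=3/4$ the bubbles have height about $15/(2\delta)$, however small $\eps$ is.
\end{example}

We do not prove the first half of the conjecture of \cite{LN} in full. The number $\delta_0$ comes from a compactness argument, and exponents far from $p_*$ are not treated. Neither are the dimensions $N\ge7$, where the $L^2$ energy of a bubble dominates both terms of \eqref{Gamma}.

The proof is a finite dimensional reduction with estimates that do not depend on the number of bubbles. Section 2 collects preliminary facts. In Section 3 we truncate the nonlinearity so that the functional becomes uniformly convex transversally to the bubbles. Section 4 carries out the reduction, and Section 5 computes how the reduced functional changes when one bubble is added. In Section 6 we maximize it and prove both theorems.

Several ideas are borrowed. The parametrization of bubbles by position, scale and amplitude is that of Bahri \cite{B} and Rey \cite{R}. The truncation is in the spirit of del Pino and Felmer \cite{dPF}. Maximizing a reduced energy over separated points goes back to \cite{GW,LNW}, and adding one bump at a time to obtain uniform estimates is done in \cite{CPS,AWZ}. For $p=p_*$, the balance between a bubble and a positive background appears in \cite{RW2,WXY}, and large numbers of boundary bubbles are used in symmetric domains in \cite{WWY}. Our proof that the points stay apart adapts an argument of Lieb for Coulomb gases; see \cite{PS}.

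\begin{center}{\bf Notation}\end{center}
\begin{itemize}
\item Until the proof of Theorem \ref{th1} we fix $b$ and sequences as in Theorem \ref{th2}. We drop the index $n$, which is always taken large.
\item $t=t(x)=\dist(x,\de D)$ and $w=w_b(t)$. In $\RP=\{x_N>0\}$ we put $t=x_N$.
\item $B_\ell(y)=\{x\in\overline D:|x-y|<\ell\}$.
\item $\|\cdot\|$ and $(\cdot\mid\cdot)$ are the norm and scalar product of $H^1(D)$. We put $2^*=2N/(N-2)$ and $q=2N/(N+2)$.
\item With $\sigma\in(0,1/2)$ to be fixed in Section 6,
\[
d=\delta^{\frac1{N-1}},\qquad r=\delta^{\frac1{N-2}},\qquad \rho=\sigma d,\qquad \tau=d^{5/4}.
\]
Thus $r=o(\rho)$, $\delta d=d^N=o(\tau^2)$ and $\tau=o(d)$.
\item The constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $N$ and $b$. \emph{They do not depend on $\sigma$.} We write $C_\sigma$ and $O_\sigma(\cdot)$ when dependence on $\sigma$ is allowed. The symbol $o(1)$ refers to $n\to\infty$ with $\sigma$ fixed, and is uniform in all points and configurations. How large $n$ must be may depend on $\sigma$.
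\end{itemize}

\section{Preliminary facts and estimates}

Since $D$ is $\delta$-flat, $t$ is of class $C^2$ and $\Delta t=O(\delta)$ in any strip $\{t\le T\}$ of fixed width. The Sobolev and trace inequalities in $D$ hold with uniform constants. So do the scaled Sobolev--Poincar\'e inequality and the local elliptic estimates for the Neumann problem in $B_\ell(y)$, for $y\in\de D$ and $\ell\le1$. Moreover
\begin{equation}\label{strip}
\int_{\{t<\ell\}}\phi^2\le C\ell\,\|\phi\|^2,\qquad 0<\ell\le1 .
\end{equation}
Let $\G$ be the inverse of $-\Delta+1$ with Neumann conditions, and let $G>0$ be its kernel. Then
\begin{equation}\label{green}
G(x,z)+|x-z|\,|\nabla_xG(x,z)|\le C|x-z|^{2-N}e^{-c|x-z|}.
\end{equation}
Indeed, the uniform Sobolev inequality bounds the Neumann heat kernel at time $\theta$ by $C\max\{\theta^{-N/2},1\}e^{-c|x-z|^2/\theta}$; see \cite[Section 3.2]{D}. Integration against $e^{-\theta}$ gives the bound for $G$, and local elliptic estimates give the one for its gradient.

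Put $\psi_0=U$, $\psi_l=\de_lU$ for $1\le l\le N-1$, and $\psi_N=\frac{N-2}{2}U+z\cdot\nabla U$. These functions are bounded by $CU$ and are mutually orthogonal in $L^2(\RP,U^{p_*-1}dz)$. The next lemma is the nondegeneracy of $U$ \cite{R,BE}, applied to the even extension of $\phi$.

\begin{lemma}\label{lem:nd}
If $\phi\in L^{2^*}(\RP)$, $\nabla\phi\in L^2(\RP)$ and $\int_\RP U^{p_*-1}\psi_l\phi=0$ for $0\le l\le N$, then
\[
p_*\int_\RP U^{p_*-1}\phi^2\le\frac{N}{N+4}\int_\RP|\nabla\phi|^2\le\frac35\int_\RP|\nabla\phi|^2 .
\]
\end{lemma}

The layer $w$ is stable. This is the reason why no resonance will occur.

\begin{lemma}\label{lem:stable}
There are $0<\eta<\min\{b/2,1/20\}$ and $c_0>0$, depending only on $N$ and $b$, such that
\begin{align}
(1+c_0)\int_\RP p_*(w+\eta)^{p_*-1}\phi^2&\le\int_\RP(|\nabla\phi|^2+\phi^2),&&\phi\in H^1(\RP),\label{st1}\\
(1+c_0)\int_{\{t>d\}}p(w+\eta)^{p-1}\phi^2&\le\int_{\{t>d\}}(|\nabla\phi|^2+\phi^2),&&\phi\in H^1(D).\label{st2}
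\end{align}
\end{lemma}

\begin{proof}
Let $L=-\de_t^2+1-p_*w^{p_*-1}$. Then $Lw'=0$ and, since $0<w\le b<1$,
\[
L(1-w)=1-p_*w^{p_*-1}+(p_*-1)w^{p_*}\ge c .
\]
Put $\gamma=(1-b^{p_*-1})/2$ and $\Theta_0=-w'+\gamma(1-w)$. Then $\Theta_0\ge c$ and $L\Theta_0\ge c$. Since $|w'|\le w$, we also have $\Theta_0'\le-\gamma w<0$.

The function $\Theta_0-\gamma$ decays exponentially with its first two derivatives. Hence, for a large fixed $T$, the function $\Theta=\gamma+\chi(t/T)(\Theta_0-\gamma)$ satisfies $\Theta\asymp1$ and $L\Theta\ge c$, is constant for $t\ge T$, and has $\Theta'<0$ on $[0,1]$. For $\eta$ and $c_0$ small,
\[
-\Theta''+\Theta\ge(1+c_0)p_*(w+\eta)^{p_*-1}\Theta+c_0 .
\]
Now integrate by parts in the inequality $\int|\nabla\phi|^2\ge\int\nabla\Theta\cdot\nabla(\phi^2/\Theta)$, over $\RP$ or over $\{t>d\}$. The boundary term is nonnegative because $\de_\nu\Theta=-\Theta'>0$. In the second case the additive constant $c_0$ absorbs the errors $O(\delta)$ due to $\Delta t$ and to $p-p_*$.
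\end{proof}

Let $g_0(t,v)=(T_0)_+^{p_*}$, where $T_0$ is the point of $[w-\eta,w+\eta]$ nearest to $v$. We shall meet the limit problem
\begin{equation}\label{limit}
-\Delta v+v=g_0(t,v)\ \text{ in }\RP,\qquad \de_\nu v=\mu\ \text{ on }\de\RP ,
\end{equation}
with $\mu\in L^\infty$. By a solution we mean a bounded continuous weak solution in $H^1_{\rm loc}(\overline{\RP})$. The function $w$ is a solution for $\mu=\mu_b$.

\begin{lemma}\label{lem:comp}
Let $v_1,v_2$ solve \eqref{limit} with data $\mu_1,\mu_2$. If $\mu_1\le\mu_2$ a.e.\ on $\de\RP\cap\{v_1>v_2\}$, then $v_1\le v_2$.
\end{lemma}

\begin{proof}
Let $z=(v_1-v_2)_+$ and test the difference of the equations with $z\varphi^2$, where $\varphi$ is Lipschitz with compact support. The boundary term is nonpositive, and $g_0(t,\cdot)$ has Lipschitz constant at most $p_*(w+\eta)^{p_*-1}$. So \eqref{st1}, applied to $z\varphi$, gives $c\int z^2\varphi^2\le\int z^2|\nabla\varphi|^2$. Since $z$ is bounded, we may let $\varphi$ tend to $e^{-\theta|x|}$ with $0<\theta^2<c$. Hence $z=0$.
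\end{proof}

We now introduce the bubbles. A \emph{triple} is $\zeta=(y,s,\alpha)$ with
\[
y\in\de D,\qquad s_b/2\le s\le2s_b,\qquad|\alpha-1|\le\tau .
\]
To it we associate $\lambda=(s\delta)^{2/(N-2)}\asymp r^2$ and
\[
U_\zeta=U_\lambda(\cdot-y),\qquad V_\zeta=\alpha\,\chi(|\cdot-y|/d)\,U_\zeta .
\]
We have $U_\zeta\asymp\delta(\lambda+|x-y|)^{2-N}$. So $U_\zeta$ is of order $1/\delta$ at $y$, of order $1$ at distance $r$, and of order $d$ at distance $d$. In particular
\begin{equation}\label{power}
U_\zeta^{\,\delta}=1+O(\delta|\log\delta|)\quad\text{in }B_d(y).
\end{equation}
Direct integration, using $3\le N\le6$, gives
\begin{gather}
\int_{B_d(y)}\big(U_\zeta+U_\zeta^{p_*-1}\big)=o(\delta d),\label{int1}\\
\big\|U_\zeta+U_\zeta^{p_*-1}\big\|_{L^q(B_d(y))}+\big\|U_\zeta^{p_*}\big\|_{L^q(B_d(y)\setminus B_{r/2}(y))}=O(\delta|\log\delta|).\label{int2}
\end{gather}
In \eqref{int1} the first term is $O(\delta d^2)$. The second is $O(\delta^2)$, $O(\delta^2|\log\delta|)$, $O(\delta^{4/3}d)$, $O(\delta d^2)$ for $N=3,4,5,6$ respectively. Note also that $\delta|\log\delta|=o((\delta d)^{1/2})$. Since $|(x-y)\cdot\nu(x)|\le C\delta|x-y|^2$ on $\de D\cap B_1(y)$, we have
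\begin{equation}\label{eqV}
\begin{gathered}
-\Delta V_\zeta=\alpha\chi(|\cdot-y|/d)U_\zeta^{p_*}+O(\delta d^{-N})\one_{B_d(y)},\\
|\de_\nu V_\zeta|\le C\delta\,U_\zeta\one_{B_d(y)}.
\end{gathered}
\end{equation}

A \emph{configuration} $\xi$ is a list of at most $k$ triples $\zeta_j=(x_j,s_j,\alpha_j)$ with $|x_i-x_j|\ge\rho$ for $i\ne j$. We write $\lambda_j,U_j,V_j$ for the objects associated with $\zeta_j$, and
\[
S=S_\xi=\sum_jV_j,\qquad B^j=B_r(x_j),\qquad D_\xi=\overline D\setminus\bigcup_jB_{\rho/2}(x_j).
\]
A ball of radius $\ell\in[d/2,1]$ meets at most $C_\sigma\ell^{N-1}/\delta$ of the sets $B_d(x_j)$. Consequently
\begin{equation}\label{S}
S=V_j+O_\sigma(d)\ \text{ in }B_{\rho/2}(x_j),\qquad S=O_\sigma(d)\ \text{ in }D_\xi ,
\end{equation}
and $S\le C$ outside $\bigcup_jB^j$. The long range part of a potential is defined by
\[
\G^\sharp F(x)=\int_D\big(1-\chi(|x-z|/d)\big)G(x,z)F(z)\,dz .
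\]

\begin{lemma}\label{lem:pot}
Let $\xi$ be a configuration and let $|F|\le1+\sum_jU_j^{p_*}\one_{B^j}$. Then:
\begin{description}
\item[$(a)$] $\|\G^\sharp F\|_{C^{0,1/2}(\overline D)}\le C_\sigma$;
\item[$(b)$] in $D_\xi$, the function $\G F-\G^\sharp F$ is $O_\sigma(d)$ and its gradient is $O_\sigma(1)$;
\item[$(c)$] in $B_{\rho/2}(x_j)$ we have $\G F-\G^\sharp F=\G(F\one_{B^j})+O_\sigma(d)$, and $|\G(F\one_{B^j})|\le CU_j$.
\end{description}
\end{lemma}

\begin{proof}
We have $\int_{B^j}|F|\le C\delta$, and so $\int_{B_\ell(x)}|F|\le C_\sigma\ell^{N-1}$ for $d/2\le\ell\le1$. Split the kernel of $\G^\sharp$ by a smooth dyadic partition in $|x-z|$. By \eqref{green}, the piece with $|x-z|\asymp\ell\le1$ contributes a function which is $O_\sigma(\ell)$ and has gradient $O_\sigma(1)$. The remaining pieces together contribute $O_\sigma(1)$ in $C^1$. Summing $\min\{\ell,|x-x'|\}$ over dyadic $\ell\le 1$ gives $(a)$.

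The kernel of $\G-\G^\sharp$ is supported in $|x-z|\le d$ and equals $G$ for $|x-z|\le d/2$. The part of $F$ outside the sets $B^i$ contributes $O(d^2)$, with gradient $O(d)$. At most $C_\sigma$ of the sets $B^i$ matter at a given point $x$. Each one with $|x-x_i|\ge\rho/2$ contributes $O(\delta\rho^{2-N})=O_\sigma(d)$, with gradient $O(\delta\rho^{1-N})=O_\sigma(1)$. This proves $(b)$ and the first part of $(c)$. The second part follows by scaling from $|F|\le CU_j^{p_*}$ in $B^j$ and
\begin{equation}\label{conv}
\int_{\R^N}|z-z'|^{2-N}(1+|z'|)^{-N-1}dz'\le C\,U(z).
\end{equation}
\end{proof}

\section{Convexity of the truncated functional}

Given a triple $\zeta$, take Cartesian coordinates centred at $y$ with $\nu(y)=-e_N$, and set
\[
\psi_{\zeta,l}=\lambda^{-\frac{N-2}{2}}\psi_l(\cdot/\lambda),\qquad
Z_{\zeta,l}=\chi(|\cdot|/r)\,U_\zeta^{p_*-1}\psi_{\zeta,l},\qquad0\le l\le N .
\]
For a configuration $\xi$ we write $Z_{jl}=Z_{\zeta_j,l}$, so that $|Z_{jl}|\le CU_j^{p_*}\one_{B^j}$. The space
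\[
E_\xi=\Big\{\phi\in H^1(D):\int_DZ_{jl}\phi=0\text{ for all }j,l\Big\}
\]
does not depend on the choice of the tangential axes.

Let $T_\xi(x,u)$ be the point nearest to $u$ in the interval
\[
\big[\,w+S-\eta(1+S),\ w+S+\eta(1+S)\,\big].
\]
Writing $T=T_\xi(x,u)$, we define
\begin{gather*}
g_\xi(x,u)=T_+^p,\qquad H_\xi(x,u)=\frac{T_+^{p+1}}{p+1}+T_+^p\,(u-T),\\
J_\xi(u)=\frac12\|u\|^2-\int_DH_\xi(x,u).
\end{gather*}
The function $H_\xi$ is of class $C^1$ in the pair $(S,u)$, and $\de_uH_\xi=g_\xi$. We say that the truncation is \emph{inactive} at a point if $|u-w-S|<\eta(1+S)$ there. In that case $H_\xi=u_+^{p+1}/(p+1)$. By \eqref{power} and \eqref{S},
\begin{equation}\label{gbound}
0\le g_\xi(x,u)\le C\Big(1+\sum_jU_j^{p_*}\one_{B^j}\Big)\qquad\text{for all }u\in\R .
\end{equation}
Moreover $g_\xi(x,\cdot)$ is nondecreasing, with Lipschitz constant at most
\[
K_\xi=p\big(w+\eta+(1+\eta)S\big)^{p-1}.
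\]

\begin{lemma}\label{lem:convex}
For every configuration $\xi$ and every $\phi\in E_\xi$ we have $\int_DK_\xi\phi^2\le(1-c)\|\phi\|^2$. Consequently
\begin{equation}\label{convex}
\big(J_\xi'(u)-J_\xi'(u')\big)[u-u']\ge c\,\|u-u'\|^2\qquad\text{for }u,u'\in S_\xi+E_\xi .
\end{equation}
\end{lemma}

\begin{proof}
In $\{t>d\}$ we have $S=0$, and \eqref{st2} applies. In $\{t<d\}$, by \eqref{power}, \eqref{S} and $(1+\eta)^{p_*-1}\le(21/20)^4<5/4$,
\[
K_\xi\le C+\frac54\,p_*\sum_jU_j^{p_*-1}\one_{B^j}.
\]
By \eqref{strip} the constant contributes $O(d)\|\phi\|^2$.

Put $a_j=\|\nabla\phi\|_{L^2(B^j)}+\|\phi\|_{L^{2^*}(B^j)}$. Subtracting the mean of $\phi$ over $B_{\rho/2}(x_j)$ and using the Sobolev--Poincar\'e inequality there, we get
\[
a_j^2\le C\int_{B_{\rho/2}(x_j)}\big(|\nabla\phi|^2+r^{N-2}\rho^{-N}\phi^2\big).
\]
These balls are disjoint and $r^{N-2}\rho^{1-N}=\sigma^{1-N}$. So \eqref{strip} gives
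\begin{equation}\label{aj}
\sum_ja_j^2\le C_\sigma\|\phi\|^2 .
\end{equation}

Let $\theta_j$ be the logarithmic cutoff which equals $1$ in $B_{r^{3/2}}(x_j)$ and $0$ outside $B_{r/2}(x_j)$. Then $\|\nabla\theta_j\|_{L^N}=o(1)$, whence
\[
\|\nabla(\theta_j\phi)\|_{L^2}\le\|\nabla\phi\|_{L^2(B^j)}+o(1)a_j .
\]
Since $\lambda_j=o(r^{3/2})$, the norms of $U_j^{p_*-1}$ in $L^{N/2}$ and of $Z_{jl}$ in $L^q$ are $o(1)$ on the set where $\theta_j\neq1$. Flatten the boundary by $x\mapsto(x',x_N-\Psi(x'))$, whose differential is the identity up to $o(1)$, and rescale by $\lambda_j$. Then $U_j^{p_*-1}$ and $Z_{jl}$ become $U^{p_*-1}$ and $U^{p_*-1}\psi_l$, up to $o(1)$ in these norms. The function $\theta_j\phi$ becomes a function on $\RP$ which satisfies the orthogonality conditions of Lemma \ref{lem:nd} up to errors $o(1)a_j$. We remove these errors by subtracting a combination of the $\psi_l$, and obtain
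\[
p_*\int_{B^j}U_j^{p_*-1}\phi^2\le\frac35\int_{B^j}|\nabla\phi|^2+o(1)a_j^2 .
\]
The sets $B^j$ are disjoint and lie in $\{t<d\}$. Summing and using \eqref{aj},
\[
\int_DK_\xi\phi^2\le\Big(\max\Big\{\frac34,\frac1{1+c_0}\Big\}+o(1)\Big)\|\phi\|^2 .\qedhere
\]
\end{proof}

\section{Reduction to finite dimensions}

By \eqref{convex}, $J_\xi$ has a unique minimum point $u_\xi$ in $S_\xi+E_\xi$. We put
\[
\A(\xi)=J_\xi(u_\xi),\qquad\phi_\xi=u_\xi-S_\xi .
\]
There are Lagrange multipliers $c_{jl}$ such that
\begin{equation}\label{EL}
u_\xi=\G f_\xi,\qquad f_\xi=g_\xi(x,u_\xi)+\sum_{j,l}c_{jl}Z_{jl}.
\end{equation}
We write $f_j=f_\xi\one_{B^j}$, and we call $v_\xi=\G^\sharp f_\xi$ the \emph{background} of $u_\xi$.

\begin{lemma}\label{lem:shape}
For every configuration $\xi$:
\begin{description}
\item[$(a)$] $c_{jl}=o(1)$, $\ 0\le f_\xi\le C\big(1+\sum_jU_j^{p_*}\one_{B^j}\big)$, and $\int f_j=(A_1+o(1))s_j\delta$;
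\item[$(b)$] $|\G f_j-V_j|\le o(1)U_j+Cd$ in the closure of $B_d(x_j)$;
\item[$(c)$] $\|v_\xi\|_{C^{0,1/2}(\overline D)}\le C_\sigma$ and $|\phi_\xi-v_\xi|\le o(1)(1+S_\xi)$ in $\overline D$.
\end{description}
\end{lemma}

\begin{proof}
Let $M=1+\max|c_{jl}|$. By \eqref{gbound} and Lemma \ref{lem:pot},
\[
|u_\xi|\le M(CU_j+C_\sigma)\quad\text{in }B_{\rho/2}(x_j).
\]
Take any sequence of configurations and of indices $j$. In coordinates centred at $x_j$ put $\tilde u(z)=s_j\delta\,u_\xi(\lambda_jz)$. By elliptic estimates a subsequence of $\tilde u/M$ converges locally uniformly, up to the boundary. The limit is a function on $\RP$ with zero Neumann data. It is bounded by $CU$ and its Laplacian by $CU^{p_*}$, so its gradient is in $L^2$. Since $U_j\ge c$ in $B^j$, the conditions $\int Z_{jl}\phi_\xi=0$ pass to the limit by dominated convergence.

Suppose that $M\to\infty$, and choose $j$ where the maximum is attained. The limit $\bar u$ satisfies
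\[
-\Delta\bar u=\sum_l\bar c_lU^{p_*-1}\psi_l,\qquad\int_\RP U^{p_*-1}\psi_l\bar u=0,\qquad\max_l|\bar c_l|=1 .
\]
Testing with $\bar u$ gives $\bar u=0$ and then $\bar c_l=0$, a contradiction.

So $M$ is bounded. For an arbitrary choice of $j$, a subsequence of $\tilde u$ converges to $U+\bar\phi$, where $\bar\phi$ satisfies the hypotheses of Lemma \ref{lem:nd}. Since $(s_j\delta)^{-\delta}\to1$,
\[
-\Delta\bar\phi=\bar T^{p_*}-U^{p_*}+\sum_l\bar c_lU^{p_*-1}\psi_l ,
\]
where $\bar c_l=\lim c_{jl}$ and $\bar T$ is the point of $[(1-\eta)U,(1+\eta)U]$ nearest to $U+\bar\phi$. Testing with $\bar\phi$ gives $\int|\nabla\bar\phi|^2\le\frac54\cdot\frac35\int|\nabla\bar\phi|^2$. Hence $\bar\phi=0$ and $\bar c_l=0$.

This proves that $c_{jl}=o(1)$ and that $f_j/U_j^{p_*}\to1$ uniformly in $B_{L\lambda_j}(x_j)$, for each fixed $L$. In $B^j$ we have $w\ge\eta$, so $g_\xi\ge((1-\eta)V_j)^p\ge cU_j^{p_*}$. Therefore $f_\xi\ge0$. The rest of $(a)$ follows from \eqref{gbound} and dominated convergence.

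Since $U^{p_*}$ decays like $|z|^{-N-2}$, what we have proved implies
\[
\big|f_j-\alpha_j\chi(|x-x_j|/d)U_j^{p_*}\big|\le o(1)\,\lambda_j^{-\frac{N+2}{2}}\big(1+|x-x_j|/\lambda_j\big)^{-N-1}.
\]
By \eqref{conv}, the potential of this difference is $o(1)U_j$. Now use
\[
V_j=\G(-\Delta V_j+V_j)+\int_{\de D}G(\cdot,z)\,\de_\nu V_j(z)\,dz
\]
together with \eqref{eqV}. The term $O(\delta d^{-N})$ contributes $O(\delta d^{2-N})=O(d)$. The triangle inequality gives
\[
|x-z|^{2-N}U_j(z)\le CU_j(x)\big(|x-z|^{2-N}+|z-x_j|^{2-N}\big).
\]
So $\G V_j=O(d^2)U_j$, and the boundary integral is $O(\delta d)U_j$. This proves $(b)$. Finally, $(c)$ follows from $(a)$, $(b)$, \eqref{S} and Lemma \ref{lem:pot}.
\end{proof}

Let $\X$ be the compact set of configurations with exactly $k$ triples. We call $\xi\in\X$ \emph{interior} if all the inequalities on $|x_i-x_j|$, $s_j$ and $\alpha_j$ are strict.

\begin{lemma}\label{lem:crit}
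The function $\A$ is continuous on $\X$. Suppose that $\xi$ is an interior maximum point and that the truncation is inactive for $u_\xi$ throughout $\overline D$. Then $u_\xi$ is a positive classical solution of \eqref{PD}.
\end{lemma}

\begin{proof}
The orthogonal projection $P_{\xi'}$ onto $E_{\xi'}$ depends smoothly on $\xi'$, and it maps $E_\xi$ isomorphically onto $E_{\xi'}$ for $\xi'$ near $\xi$. The function
\[
(\xi',\phi)\mapsto J_{\xi'}(S_{\xi'}+P_{\xi'}\phi),\qquad\phi\in E_\xi,
\]
is of class $C^1$ and uniformly convex in $\phi$. So its minimum point is continuous in $\xi'$, the minimum value $\A$ is of class $C^1$, and derivatives of $\A$ may be computed with $\phi$ frozen.

Where the truncation is inactive, $H_\xi$ does not depend on $\xi$. Differentiating the constraints, we find for any derivative $\de$ in the parameters
\begin{equation}\label{system}
0=\de\A(\xi)=\sum_{j,l}c_{jl}\Big(\int_DZ_{jl}\,\de S_\xi-\int_D\phi_\xi\,\de Z_{jl}\Big).
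\end{equation}
Take for $\de$ the derivative in $\alpha_i$, then $\lambda_i$ times the tangential derivatives in $x_i$, and then $\lambda_i\de_{\lambda_i}$. In each case $|\de V_i|\le CU_i\one_{B_d(x_i)}$ and $|\de Z_{il}|\le CU_i^{p_*}\one_{B^i}$, while $\de Z_{jl}=0$ for $j\neq i$.

Up to $o(1)$, the matrix $\int Z_{il}\,\de V_i$ is diagonal with entries $\pm\int_\RP U^{p_*-1}\psi_l^2$. Furthermore
\[
\sum_{j\ne i}\int|Z_{jl}\,\de V_i|=O_\sigma(\delta d),\qquad\int|\phi_\xi\,\de Z_{il}|=o(1),
\]
the latter by Lemma \ref{lem:shape}$(c)$. Thus \eqref{system} gives $\max|c_{jl}|\le o(1)\max|c_{jl}|$, and all multipliers vanish.

Hence $u_\xi$ is a bounded weak solution of the Neumann problem for $-\Delta u+u=u_+^p$. It is positive because $f_\xi\ge0$ and $f_\xi\not\equiv0$, and it is classical by elliptic regularity.
\end{proof}

The next estimate will keep the bubbles apart. It is essential that its constants do not depend on $\sigma$.

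\begin{lemma}\label{lem:sep}
There are $c_1,C_1>0$, depending only on $N$ and $b$, such that for every configuration $\xi$ and every $j$,
\[
u_\xi(x)\ge\min_{\de D}u_\xi+(c_1\sigma^{2-N}-C_1)\,d\qquad\text{if }x\in\de D,\ |x-x_j|\le\rho .
\]
\end{lemma}

\begin{proof}
Let $m=\min_{\de D}u_\xi\ge0$. The function $\Xi=\int_{\de D}G(\cdot,z)\,dz$ satisfies $\Xi\le C$ and $\int_D\Xi=|\de D|$. By Lemma \ref{lem:shape}$(a)$,
\[
m|\de D|\le\int_{\de D}u_\xi=\int_Df_\xi\,\Xi\le C|\de D|+Ck\delta .
\]
So $m\le C_0$ for some $C_0=C_0(N,b)\ge1$.

The function $m(1-t)^2$ is a subsolution for $-\Delta+1$ in $\{t<1\}$, and $u_\xi$ is a nonnegative supersolution. Therefore $u_\xi\ge m(1-t)^2$ in that strip.

Now let $z=u_\xi-\G f_j=\G(f_\xi-f_j)$. This is a supersolution with zero Neumann data. By the last inequality and Lemma \ref{lem:shape}$(b)$, we have $z\ge m-Cd$ where $|x-x_j|=d$. With this $C$, consider
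\[
\underline z=m-Cd+C_0\big(|x-x_j|^2-d^2\big)+t-d .
\]
In $B_d(x_j)$ it satisfies $-\Delta\underline z+\underline z\le-2NC_0+O(\delta)+C_0<0$. On $\de D\cap B_d(x_j)$ it satisfies $\de_\nu\underline z=-1+o(1)<0$. Where $|x-x_j|=d$ we have $\underline z\le z$. The maximum principle gives $z\ge\underline z\ge m-C'd$ in $B_d(x_j)$.

Finally, Lemma \ref{lem:shape}$(b)$ gives $\G f_j\ge c\,\delta\rho^{2-N}-Cd=(c\,\sigma^{2-N}-C)d$ for $|x-x_j|\le\rho$. Adding the two bounds proves the lemma.
\end{proof}

\section{The reduced functional}

An expansion of $\A$ itself would have an error proportional to $k$, and $k$ may be arbitrarily large. We estimate instead the effect of a single bubble. For a triple $(y,s,\alpha)$ put
\begin{align*}
e(s,\alpha)&=\frac{\alpha^2}{2}A_0+\frac{\alpha^2}{2}\int_\RP\chi(|x|/d)^2U_\lambda^2-\frac{\alpha^{p+1}}{p+1}\int_\RP U_\lambda^{p+1},\\
Q(s,\alpha)&=\alpha^p\int_\RP U_\lambda^p .
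\end{align*}

\begin{theorem}\label{th:incr}
Suppose that the configuration $\xi'$ is obtained by adding the triple $\zeta=(y,s,\alpha)$ to the configuration $\xi$. Then
\begin{equation}\label{incr}
\A(\xi')=\A(\xi)+e(s,\alpha)-Q(s,\alpha)\,u_\xi(y)+O(\delta d),
\end{equation}
with a constant independent of $\sigma$. Moreover
\begin{equation}\label{vclose}
\|v_{\xi'}-v_\xi\|_{L^\infty(D)}=o(1).
\end{equation}
\end{theorem}

\begin{proof}
Write $u=u_\xi$, $S=S_\xi$ and $V=V_\zeta$. We use $u+V$ as an approximation of $u_{\xi'}$.

\medskip\noindent\emph{Step 1: the nonlinear remainders.} The functions
\begin{align*}
R_0&=H_{\xi'}(x,u+V)-H_\xi(x,u)-g_\xi(x,u)V-\frac{V^{p+1}}{p+1}-V^pu,\\
R_1&=g_{\xi'}(x,u+V)-g_\xi(x,u)-V^p
\end{align*}
vanish outside $B_d(y)$. We claim that
\begin{equation}\label{rem}
\|R_0\|_{L^1}=o(\delta d),\qquad\|R_1\|_{L^q}=o\big((\delta d)^{1/2}\big).
\end{equation}
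The passage from $(\xi,u)$ to $(\xi',u+V)$ replaces $S$ by $S+V$ and leaves $\phi_\xi=u-S$ unchanged. By Lemma \ref{lem:shape}$(c)$, $|\phi_\xi|\le C_\sigma+o(1)S$. So we can fix a large $M=M_\sigma$ with the following properties. Where $S\ge M$, both truncations are inactive, $u\ge1$, and the point lies in some $B^j$. Where $V\ge M$, the truncation for $(\xi',u+V)$ is inactive. Recall that $p\ge2$, and distinguish three cases.

Where $S\ge M$ we have $V\le C_\sigma d\le 1$ and $u\le CU_j$. Taylor's formula and \eqref{power} give
\[
|R_0|\le C_\sigma d^2U_j^{p_*-1},\qquad|R_1|\le C_\sigma d\,U_j^{p_*-1}.
\]
At most $C_\sigma$ indices $j$ occur.

Where $S<M\le V$, the quantities $u$, $g_\xi(x,u)$ and $H_\xi(x,u)$ are $O_\sigma(1)$. Expanding around $V$ gives $|R_0|+|R_1|\le C_\sigma V^{p-1}$.

Where $S<M$ and $V<M$, all variables are bounded. Since $g$ and $H$ are locally Lipschitz functions of $(S,u)$, we get $|R_0|+|R_1|\le C_\sigma V$.

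Now \eqref{rem} follows from \eqref{power}, \eqref{int1} and \eqref{int2}.

\medskip\noindent\emph{Step 2: the energy of $u+V$.} By \eqref{EL} and Lemma \ref{lem:shape}$(a)$,
\[
(u\mid V)=\int g_\xi(x,u)V+\sum_{j,l}c_{jl}\int Z_{jl}V=\int g_\xi(x,u)V+o(\delta d).
\]
Together with \eqref{rem}, this gives
\[
J_{\xi'}(u+V)=\A(\xi)+\frac12\|V\|^2-\int_D\frac{V^{p+1}}{p+1}-\int_DV^pu+o(\delta d).
\]
By flatness, the integral over $B_d(y)$ of a nonnegative function of $|x-y|$ is $1+O(\delta d)$ times its integral over a half ball. The cutoff changes $\int|\nabla U_\lambda|^2$ and $\int U_\lambda^{p+1}$ by $O(\delta^2d^{2-N})=O(\delta d)$. Hence the second and third terms on the right add up to $e(s,\alpha)+O(\delta d)$.

Since $B_{\rho/2}(y)\subset D_\xi$, Lemma \ref{lem:pot} bounds $u$ by $C_\sigma$ in $C^{0,1/2}(B_{\rho/2}(y))$. Thus
\[
\int_{B_{\rho/2}(y)}V^p|u-u(y)|\le C_\sigma\delta\lambda^{1/2}=O_\sigma(\delta r)=o(\delta d).
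\]
Outside $B_{\rho/2}(y)$ we have $V^p\le C_\sigma d^2$, while $\int_{B_d(y)}u\le C_\sigma d^N$. Similarly $\int_{\{|x|>\rho/2\}}U_\lambda^p\le C_\sigma d^{N+2}$. So $\int V^pu=Q(s,\alpha)u(y)+o(\delta d)$, and
\begin{equation}\label{energy}
J_{\xi'}(u+V)=\A(\xi)+e(s,\alpha)-Q(s,\alpha)u(y)+O(\delta d).
\end{equation}

\medskip\noindent\emph{Step 3: the gradient at $u+V$.} For $\phi\in E_\xi$, equation \eqref{EL} gives
\[
J_{\xi'}'(u+V)[\phi]=(V\mid\phi)-\int V^p\phi-\int R_1\phi .
\]
We integrate by parts and use \eqref{eqV}. The term $O(\delta d^{-N})\one_{B_d(y)}$ has $L^q$ norm $O(d^{N/2})=O((\delta d)^{1/2})$. The boundary term is $O(\delta)\|\phi\|$ by the trace inequality. By \eqref{power} and \eqref{int2},
\[
\big\|\alpha\chi(|\cdot-y|/d)U_\zeta^{p_*}+V-V^p-(\alpha-\alpha^p)Z_{\zeta,0}\big\|_{L^q}=O(\delta|\log\delta|).
\]
Therefore
\begin{equation}\label{grad}
J_{\xi'}'(u+V)[\phi]=(\alpha-\alpha^p)\int Z_{\zeta,0}\,\phi+O\big((\delta d)^{1/2}\big)\|\phi\|,\qquad\phi\in E_\xi .
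\end{equation}

\medskip\noindent\emph{Step 4: the new constraints.} The function $u+V-S_{\xi'}=\phi_\xi$ belongs to $E_\xi$. It is $O_\sigma(1)$ in $B_r(y)$, so $\int Z_{\zeta,l}\phi_\xi=O_\sigma(\delta)$. Hence there is a linear combination $\omega$ of the functions $\chi(|\cdot-y|/r)\psi_{\zeta,l}$ such that
\[
\hat u=u+V-\omega\in S_{\xi'}+E_{\xi'},\qquad\|\omega\|=O_\sigma(\delta).
\]
The function $\omega$ vanishes outside $B_r(y)$, so it belongs to $E_\xi$. Also, $K_{\xi'}$ is bounded in $L^{N/2}(B_r(y))$. Thus \eqref{grad} yields
\begin{gather*}
J_{\xi'}(\hat u)=J_{\xi'}(u+V)+O_\sigma(\tau\delta)=J_{\xi'}(u+V)+o(\delta d),\\
|J_{\xi'}'(\hat u)[\phi]|\le C(\delta d)^{1/2}\|\phi\|\qquad\text{for }\phi\in E_{\xi'}.
\end{gather*}
By \eqref{convex} we conclude that
\[
\|u_{\xi'}-\hat u\|\le C(\delta d)^{1/2},\qquad0\le J_{\xi'}(\hat u)-\A(\xi')\le C\delta d .
\]
With \eqref{energy}, this proves \eqref{incr}.

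It also follows that $\|u_{\xi'}-u_\xi\|_{L^2(D)}=o(1)$. For every configuration $\int_{B_1(x)}S=O_\sigma(d^2)$. So Lemma \ref{lem:shape}$(c)$ gives $\|v_{\xi'}-v_\xi\|_{L^1(B_1(x))}=o(1)$, uniformly in $x$. The uniform H\"older bound turns this into \eqref{vclose}.
\end{proof}

\begin{remark}\label{rem:exp}
By scaling, $\int_\RP U_\lambda^{p+1}=(s\delta)^{-\delta}(A_0+O(\delta))$, where the last factor does not depend on $s$. Also
\[
Q(s,\alpha)=(A_1+o(1))s\delta,\qquad\frac12\int_\RP\chi(|x|/d)^2U_\lambda^2=b_*A_1s\delta+o(\delta).
\]
Indeed the last integral is $o(\delta)$ for $N\le5$, while for $N=6$ we have $\lambda^2=s\delta$ and $\int_\RP U^2=A_1$. Hence, for $m$ in a bounded set and with $\Gamma_m$ given by \eqref{Gamma},
\begin{align}
e(s,\alpha)-Q(s,\alpha)m&=e_0(\alpha)+\delta\,\Gamma_m(s)+o(\delta),\label{exps}\\
e(s,\alpha)-e(s,1)&\le-c(\alpha-1)^2+C\delta|\log\delta|\,|\alpha-1|,\label{expa}
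\end{align}
where $e_0(\alpha)$ does not depend on $s$ or $m$.
\end{remark}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}

We first show that a maximum point of $\A$ satisfies the hypotheses of Lemma \ref{lem:crit}. This gives Theorem \ref{th2}, from which Theorem \ref{th1} follows by compactness.

A maximal $\rho$-separated subset of $\de D$ has at least $c\,\sigma^{1-N}|\de D|/\delta$ points. So $\X$ is not empty if $\sigma$ is small. From now on $\xi$ is a maximum point of $\A$ in $\X$. We denote by $\xi^i$ the configuration obtained by removing its $i$-th triple, and we put $u^i=u_{\xi^i}$.

\begin{lemma}\label{lem:int}
If $\sigma=\sigma(N,b)$ is small enough, then for all $i$ and all $j\ne i$,
\[
u^i(x_i)\le\min_{\de D}u^i+Cd,\qquad|x_i-x_j|>\rho,\qquad|\alpha_i-1|<\tau .
\]
\end{lemma}

\begin{proof}
Let $y$ be a minimum point of $u^i$ on $\de D$. If $c_1\sigma^{2-N}>C_1$, Lemma \ref{lem:sep} shows that $|y-x_j|>\rho$ for all $j\ne i$. So we stay in $\X$ when we replace $x_i$ by $y$. Apply \eqref{incr} to $\xi^i$ twice, adding $(x_i,s_i,\alpha_i)$ and $(y,s_i,\alpha_i)$. Since $\xi$ is a maximum point and $Q\ge c\delta$, we obtain
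\[
u^i(x_i)\le u^i(y)+C_2d ,
\]
with $C_2$ independent of $\sigma$. We now fix $\sigma$ so small that also $c_1\sigma^{2-N}>C_1+C_2$. Then Lemma \ref{lem:sep} excludes $|x_i-x_j|\le\rho$.

Next replace $\alpha_i$ by $1$. We have $Q(s,\alpha)-Q(s,1)=O(\delta|\alpha-1|)$, and $u^i(x_i)$ is bounded. So \eqref{incr} and \eqref{expa} give
\[
c(\alpha_i-1)^2\le C\delta|\log\delta|\,|\alpha_i-1|+C\delta d .
\]
Hence $|\alpha_i-1|\le C(\delta d)^{1/2}=o(\tau)$.
\end{proof}

\begin{lemma}\label{lem:bg}
We have $\max_i|s_i-s_b|\to0$ and $\|v_\xi-w\|_{L^\infty(D)}\to0$.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence on which $\min_{\de D}v_\xi$ converges, say to $m$.

\medskip\noindent\emph{Step 1: all bubbles see the same background.} By \eqref{S}, Lemma \ref{lem:shape}$(c)$ and \eqref{vclose}, we have $u^i=v_\xi+o(1)$ in $D_{\xi^i}$. This set contains $x_i$. It also contains a boundary point within distance $\rho$ of a minimum point of $v_\xi$ on $\de D$. The H\"older bound and Lemma \ref{lem:int} now give, uniformly in $i$,
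\begin{equation}\label{level}
v_\xi(x_i)\to m,\qquad u^i(x_i)\to m .
\end{equation}
Let $\bar s$ be the maximum point of the strictly concave function $\Gamma_m$ on $[s_b/2,2s_b]$. We stay in $\X$ when we replace $s_i$ by $\bar s$. So \eqref{incr} and \eqref{exps} give $\Gamma_m(s_i)\ge\Gamma_m(\bar s)-o(1)$. Hence $s_i\to\bar s$ uniformly in $i$. By \eqref{Gamma},
\begin{equation}\label{mono}
\bar s\le s_b\ \text{ if }m\ge b,\qquad\bar s\ge s_b\ \text{ if }m\le b .
\end{equation}

\medskip\noindent\emph{Step 2: limits at the boundary.} Choose any points $y_n\in\de D_n$ as origins, with $\nu(y_n)=-e_N$. Along a subsequence, $v_\xi$ converges locally uniformly to a bounded continuous function $v$ on $\overline{\RP}$. By Lemma \ref{lem:shape}, $u_\xi\to v$ in $L^1_{\rm loc}$ and locally uniformly in the open half space. The part of $f_\xi$ outside the sets $B^j$ converges boundedly and almost everywhere to $g_0(t,v)$.

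Along a further subsequence, $\sum_jf_j$ converges weakly to a measure on $\de\RP$. By Lemma \ref{lem:shape}$(a)$, this measure is also the limit of the point masses $A_1\bar s\delta$ placed at the points $x_j$. Since these are $\rho$-separated, it has a bounded density $\mu\ge0$.

By \eqref{green}, $\nabla u_\xi$ is bounded in $L^\theta_{\rm loc}$ for $1<\theta<N/(N-1)$. So we can pass to the limit in the weak form of \eqref{EL}. We find that $v$ solves \eqref{limit}; it belongs to $H^1_{\rm loc}(\overline\RP)$ because the data are bounded. By the definition of $m$ and by \eqref{level},
\begin{equation}\label{obst}
v\ge m\ \text{ on }\de\RP,\qquad\mu\ge0,\qquad\mu=0\ \text{ a.e.\ on }\de\RP\cap\{v>m\}.
\end{equation}

Problem \eqref{limit}, \eqref{obst} has at most one solution $(v,\mu)$. Indeed, given two of them, at boundary points where $v_1>v_2$ we have $v_1>m$. So $\mu_1=0\le\mu_2$ there, and Lemma \ref{lem:comp} applies. The problem is invariant under tangential translations. Hence $v$ depends only on $t$, $\mu$ is a constant, and neither depends on the points $y_n$.

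\medskip\noindent\emph{Step 3: the value of $m$.} By Step 2, uniformly in $y\in\de D$,
\[
A_1\bar s\,\delta\sum_j\chi(|x_j-y|)\to\mu\int_{\R^{N-1}}\chi(|z|)\,dz .
\]
We average this over $y\in\de D$. Since $\int_{\de D}\chi(|x_j-y|)\,dy\to\int_{\R^{N-1}}\chi(|z|)\,dz$ uniformly in $j$, and $k\delta/|\de D|\to\Sigma(b)$, we obtain
\[
\mu=A_1\bar s\,\Sigma(b)=\frac{\bar s}{s_b}\,\mu_b>0 .
\]
So $v=m$ on $\de\RP$, by \eqref{obst}. If $m\ge b$, then $\mu\le\mu_b$ by \eqref{mono}, and Lemma \ref{lem:comp} gives $v\le w$. Hence $m=b$. If $m\le b$, we get $v\ge w$ in the same way, and again $m=b$. It follows that $\bar s=s_b$ and $v=w$. Thus $v_\xi-w\to0$ uniformly in every strip $\{t\le T\}$.

\medskip\noindent\emph{Step 4: limits in the interior.} If $t(y_n)\to\infty$, any local limit of $v_\xi(y_n+\cdot)$ is a bounded nonnegative solution of $-\Delta v+v=\min\{v,\eta\}^{p_*}$ in $\R^N$. Then $\sup v\le\eta^{p_*-1}\sup v$, so $v=0$. Since $w(t(y_n))\to0$ as well, the proof is complete.
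\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemmas \ref{lem:int} and \ref{lem:bg}, the maximum point $\xi$ is interior. By Lemmas \ref{lem:shape}$(c)$ and \ref{lem:bg},
\[
|u_\xi-w-S_\xi|\le o(1)(1+S_\xi),
\]
so the truncation is inactive. Lemma \ref{lem:crit} shows that $u_n=u_\xi$ solves \eqref{PD}. Finally $S_\xi=(1+o(1))S_n$, because $\alpha_j\to1$ and $s_j\to s_b$ uniformly in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For a function $u$ on $\overline D$, let $\mathfrak n(u)$ be the largest number of points of $\{u\ge\delta^{-1/2}\}$ with mutual distances at least $r=\delta^{1/(N-2)}$. We claim that there is $\delta_0=\delta_0(N)\in(0,1)$ with the following property. If $\delta<\delta_0$, $D$ is $\delta$-flat and $k$ is an integer with
\begin{equation}\label{range}
\Sigma(2/3)\le\frac{k\delta}{|\de D|}\le\Sigma(3/4),
\end{equation}
then \eqref{PD} has a positive classical solution such that
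\begin{equation}\label{props}
\mathfrak n(u)=k,\quad u\le\frac{2U(0)}{s_{3/4}\,\delta},\quad u\ge\frac12\ \text{ on }\de D,\quad u\le\frac45\ \text{ in }\{t\ge1\}.
\end{equation}

If not, there are counterexamples $(\delta_n,D_n,k_n)$ with $\delta_n\to0$. Along a subsequence, $k_n\delta_n/|\de D_n|\to\Sigma(b)$ for some $b\in[2/3,3/4]$. Let $u_n$ be given by Theorem \ref{th2}. For $n$ large it has the last three properties in \eqref{props}, since $s_b\ge s_{3/4}$. Moreover $u_n(x_j)\ge c/\delta_n$, while $u_n\le C$ outside the balls $B_{r/4}(x_j)$. Therefore $\mathfrak n(u_n)=k_n$. This contradiction proves the claim.

Now let $\delta<\delta_0$ and $\eps\le\eps_\Omega\delta$. Then $D=\Omega/\eps$ is $\delta$-flat, and $|\de D|=|\de\Omega|\eps^{1-N}$ is bounded below by a dimensional constant. After decreasing $\delta_0$, at least $c|\de\Omega|\delta^{-1}\eps^{1-N}$ integers satisfy \eqref{range}. The corresponding solutions are distinct and nonconstant, by \eqref{props}.

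In $\{t>1\}$ they satisfy $\Delta u\ge u/5$, because $p\ge2$ and $u\le4/5$. Given $x$ in this set, compare $u$ in the ball of radius $t(x)-1$ around $x$ with a multiple of $z\mapsto\sum_i\cosh((z_i-x_i)/\sqrt5)$. This gives
\[
u(x)\le\frac{N}{\cosh\big((t(x)-1)/\sqrt{5N}\big)}\le Ce^{-c\,t(x)} .
\]
The functions $u(\cdot/\eps)$ are the required solutions of \eqref{P}.
\end{proof}

\end{document}
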